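# Projections of Lattice Points via Dyadic Cells and Parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok and Woods proved that, in fixed dimension $d$, the image of the set of integer points of a rational polytope under an integer linear map has a short rational generating function, computable in polynomial time. We give a simpler proof. We sort the integer points into cells by the binary orders of magnitude of their slacks, and discard every cell that can be shifted as a whole to lower points of the same fibers. A midpoint argument shows that between $1$ and $2^d$ points of each non-empty fiber survive. Inclusion-exclusion then reduces the theorem to Barvinok's algorithm for polytopes. The proof needs no flatness theorem, no partition of the parameter space, no Hadamard products and no induction on the dimension. It gives denominators with $d2^d$ binomials.

## 1. Introduction and Main Results

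The difficulty that we have to overcome is already visible in a classical problem.

**(1.1) The Frobenius Problem.** Given coprime positive integers $a_1,\dots,a_d$, consider the set $S$ of numbers $\mu_1a_1+\dots+\mu_da_d$ with $\mu_1,\dots,\mu_d\in\mathbb Z_+=\{0,1,2,\dots\}$. Can one write down the series $f(S;x)=\sum_{y\in S}x^y$ compactly? The product $\prod_i(1-x^{a_i})^{-1}$ does not do it. That product counts each $y$ as often as $y$ can be represented, and for $d\ge 2$ the number of representations is unbounded.

**(1.2) Example: $a_1=3$ and $a_2=5$.** Admit only the representations with $\mu_2\le 3$. Every $y\in S$ retains one, since three 5's can be traded for five 3's. The numbers $15,18,21,\dots$ retain two, and the others exactly one. Therefore
$$f(S;x)=\frac{1+x^5+x^{10}+x^{15}}{1-x^3}-\frac{x^{15}}{1-x^3}.$$
The rule $\mu_2\le2$ would have left nothing to subtract, but such precision is unnecessary. It is enough to keep a *bounded* number of representations, and we will see that this is easy to arrange for every $d$.

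**(1.3) Definitions.** All integers are written in binary, and *polynomial time* refers to the total length of the input. For variables $\mathbf x=(x_1,\dots,x_k)$ and $y=(\eta_1,\dots,\eta_k)\in\mathbb Z^k$, put $\mathbf x^y=x_1^{\eta_1}\cdots x_k^{\eta_k}$. The *generating function* of $S\subset\mathbb Z^k$ is $f(S;\mathbf x)=\sum_{y\in S}\mathbf x^y$. An *$s$-fraction* is an expression
$$\alpha\,\frac{\mathbf x^{p}}{(1-\mathbf x^{b_1})\cdots(1-\mathbf x^{b_s})},\qquad \alpha\in\mathbb Q,\quad p\in\mathbb Z^k,\quad b_1,\dots,b_s\in\mathbb Z^k\setminus\{0\}.$$
To compute a function as a sum of $s$-fractions is to list the data $\alpha,p,b_j$ of every summand.

**(1.4) Theorem** ([BW03, Theorem 1.5]). *For fixed $d$ and $s=d2^d$, the function $f(S;x)$ of (1.1) can be computed from $a_1,\dots,a_d$ in polynomial time as a sum of $s$-fractions.*

The general statement concerns polytopes.

**(1.5) Definitions.** A *rational polytope* is a bounded set
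$$P=\bigl\{\xi\in\mathbb R^d:\ \langle c_i,\xi\rangle\le\beta_i\ \text{ for } i=1,\dots,n\bigr\},$$
given by the vectors $c_i\in\mathbb Z^d$ and the numbers $\beta_i\in\mathbb Z$. It may be lower-dimensional or empty. If $T$ is an integer $k\times d$ matrix, the *fiber* over $y\in\mathbb Z^k$ is the set of $m\in P\cap\mathbb Z^d$ with $Tm=y$.

Here is the main theorem of Barvinok and Woods, with an explicit value of $s$. Only $d$ is fixed, while $n$ and $k$ are part of the input.

**(1.6) Theorem** ([BW03, Theorem 1.7]). *Fix $d$ and let $s=d2^d$. Given a rational polytope $P\subset\mathbb R^d$ and an integer $k\times d$ matrix $T$, one can compute in polynomial time the generating function $f(S;\mathbf x)$ of the set $S=T(P\cap\mathbb Z^d)$ as a sum of $s$-fractions.*

The proof in [BW03] lowers $\dim\ker T$ by one at a time. At each step, Kannan's lemma [K92] divides $T(P)$ into regions over which the fibers share a nearly thinnest lattice direction. The flatness theorem bounds the gaps in that direction, and Hadamard products of rational functions remove the duplicates and glue the regions together. The value of $s$ is estimated there as $d^{O(d)}$.

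Eisenbrand and Shmonin [ES08] later sharpened Kannan's lemma, and Köppe, Verdoolaege and Woods [KVW08] used a variant of their result to implement the algorithm. Nguyen and Pak [NP18] treated unbounded polyhedra, using the bounded case as a subroutine. We know of no earlier proof that avoids the partition lemma.

We replace all of this machinery by the following statement.

**(1.7) Theorem.** *Fix $d$. Given $P$ and $T$ as in Theorem 1.6, one can construct in polynomial time pairwise disjoint rational polytopes $B_1,\dots,B_N\subset P$ such that the set*
$$X=(B_1\cup\dots\cup B_N)\cap\mathbb Z^d$$
*contains at least one and at most $2^d$ points of every non-empty fiber.*

The one substantial result that we import is Barvinok's algorithm. It is the case $T=\mathrm{id}$ of Theorem 1.6, and [BW03] relies on it as well (Section 2).

The polytopes $B_i$ are chosen among the dyadic cells with which Hayes and Larman [HL83] and Cook, Hartmann, Kannan and McDiarmid [CH+92] bounded the number of vertices of an integer hull (Section 3). Ari and Hildebrand [AH26] recently used such cells for quadratic minimization. They discard a cell when one displacement, taken with a suitable sign, improves all of its points; see also [H26]. The pigeonhole argument modulo 2 is familiar from the work of Doignon [D73], Bell [Be77] and Scarf [S77]. A bounded list of candidates for each fiber appears in [K92] and [ES08], where it comes from flatness.

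The step that we believe to be new is Lemma 4.2: discarding cells by a one-sided test leaves at most one point of each parity in every fiber at once. The theorems are proved in Section 5, and Section 6 gives two further uses of the construction.

## 2. Polytopes and Monomial Substitutions

This section states Barvinok's theorem and adapts it to images in which points are counted *with* multiplicity.

**(2.1) Theorem** ([B94]; in this form [BP99, Theorem 4.4]). *Fix $D$. Given a rational polytope $Q\subset\mathbb R^D$, one can compute in polynomial time an identity*
$$\sum_{m\in Q\cap\mathbb Z^D}\mathbf z^m=\sum_{i\in I}\epsilon_i\frac{\mathbf z^{q_i}}{(1-\mathbf z^{b_{i1}})\cdots(1-\mathbf z^{b_{iD}})},\tag{2.1.1}$$
*where $\epsilon_i=\pm1$, $q_i\in\mathbb Z^D$ and $b_{ij}\in\mathbb Z^D\setminus\{0\}$.*

We will twice use the following fact. If $K\ge2$ is an integer and $b\in\mathbb Z^D\setminus\{0\}$ has all coordinates less than $K$ in absolute value, then
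$$\langle v,b\rangle\ne0\qquad\text{for}\quad v=(1,K,\dots,K^{D-1}).\tag{2.2}$$
Indeed, the last non-zero term of the scalar product outweighs all the earlier terms together.

The next lemma is the usual perturbation argument (cf. [B94] and [BW03, Theorem 2.6]). We prove it in full.

**(2.3) Lemma.** *Fix $s\ge D$. Given a rational polytope $Q\subset\mathbb R^D$ and an integer $k\times D$ matrix $M$, one can compute in polynomial time the Laurent polynomial*
$$g(\mathbf x)=\sum_{m\in Q\cap\mathbb Z^D}\mathbf x^{Mm}$$
*as a sum of $s$-fractions. One can also compute the number $|Q\cap\mathbb Z^D|$, and so decide whether $Q$ contains an integer point.*

*Proof.* Compute (2.1.1), and use (2.2) to find $v\in\mathbb Z^D$ with $\langle v,b_{ij}\rangle\neq0$ for all $i,j$. Substitute
$$\mathbf z^m\longmapsto\mathbf x^{Mm}(1+\tau)^{\langle v,m\rangle}.$$
No denominator becomes zero, so (2.1.1) turns into an identity of formal Laurent series in $\tau$ over the field $\mathbb Q(\mathbf x)$. The constant term of the left side is $g(\mathbf x)$. It remains to find the constant term of each summand on the right. Up to sign, a summand has the form
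$$\mathbf x^p(1+\tau)^{\gamma_0}\prod_{j=1}^D\frac1{1-\mathbf x^{a_j}(1+\tau)^{\gamma_j}},\qquad\gamma_1,\dots,\gamma_D\ne0.$$
Number the factors so that $a_j\ne0$ exactly for $j\le h$. For $j\ge 1$ write $(1+\tau)^{\gamma_j}=1+\tau w_j$, where $w_j$ is a power series in $\tau$ with constant term $\gamma_j\neq0$. The $j$-th factor equals
$$\sum_{e\ge0}\frac{(\tau w_j\mathbf x^{a_j})^e}{(1-\mathbf x^{a_j})^{e+1}}\quad\text{if } j\le h,\qquad\qquad-\frac1{\tau w_j}\quad\text{if } j>h.$$
Hence the constant term of the summand is
$$\sum_e\alpha_e\,\frac{\mathbf x^{p+e_1a_1+\dots+e_ha_h}}{(1-\mathbf x^{a_1})^{e_1+1}\cdots(1-\mathbf x^{a_h})^{e_h+1}}.$$
The sum is over $e\in\mathbb Z_+^h$ with $|e|=e_1+\dots+e_h\le D-h$, and $\alpha_e\in\mathbb Q$ is the coefficient of $\tau^{D-h-|e|}$ in
$$(-1)^{D-h}(1+\tau)^{\gamma_0}\,\frac{w_1^{e_1}\cdots w_h^{e_h}}{w_{h+1}\cdots w_D}.$$
Since $D$ is fixed, there are boundedly many $e$, and each $\alpha_e$ is obtained from $\gamma_0,\dots,\gamma_D$ by boundedly many arithmetic operations.

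Each denominator has $h+|e|\le D$ binomials. To get exactly $s$, multiply numerator and denominator by a power of $1-x_1$ and expand the numerator.

If $M=0$, then $h=0$ in every summand. The constant terms are then rational numbers, and they add up to $|Q\cap\mathbb Z^D|$. ∎

## 3. Slacks and Dyadic Cells

In this section we divide the integer points of $P$ into polynomially many classes. Within a class, every slack is known up to a factor of 2.

**(3.1) Definitions.** The *slacks* of a point $\xi$ are the numbers $\sigma_i(\xi)=\beta_i-\langle c_i,\xi\rangle$. For a positive integer $t$, let $\rho(t)$ be the largest of $1,2,4,\dots$ that does not exceed $t$, and let $\rho(0)=0$. The *type* of $m\in P\cap\mathbb Z^d$ is the vector $r=(r_1,\dots,r_n)$ with $r_i=\rho(\sigma_i(m))$. Thus
$$\tfrac12\,\sigma_i(m)\le r_i\le\sigma_i(m)\qquad\text{for } i=1,\dots,n.\tag{3.1.1}$$
By *a type* we always mean the type of some integer point of $P$. The *cell* of a type $r$ is the polytope
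$$B(r)=\bigl\{\xi\in\mathbb R^d:\ r_i\le\sigma_i(\xi)\le\max(2r_i-1,\,0)\ \text{ for } i=1,\dots,n\bigr\}\subset P.$$
The intervals $[0,0],[1,1],[2,3],[4,7],\dots$ are disjoint and cover $\mathbb Z_+$. So the cells are pairwise disjoint, and $B(r)\cap\mathbb Z^d$ is exactly the set of points of type $r$.

Let $\Delta\ge1$ be the least integer bounding the absolute values of all $\beta_i$ and all coordinates of the $c_i$, and put $R=d!\,\Delta^d$. Cramer's rule, applied to the vertices, gives $P\subset[-R,R]^d$. Let $L$ be the least integer with $2^L>\Delta+d\Delta R$. Then all slacks are less than $2^L$ on $P$, and $L$ is polynomially bounded in the input length.

**(3.2) Lemma.** *There are at most $(nL+1)^d$ types. For fixed $d$, they can be listed in polynomial time.*

*Proof.* Consider the hyperplanes $\sigma_i(\xi)=2^e-\frac12$, where $c_i\ne0$ and $0\le e<L$. They contain no integer points. They also separate points of different types: if $\rho(\sigma_i(m))<\rho(\sigma_i(m'))=2^e$, then $\sigma_i(m)<2^e-\frac12<\sigma_i(m')$. Now $H$ hyperplanes divide $\mathbb R^d$ into at most $\sum_{j=0}^d\binom Hj\le(H+1)^d$ regions [M02, Section 6.1], and here $H\le nL$. This proves the bound.

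For $i=1,\dots,n$ in turn, we list the initial segments $(r_1,\dots,r_i)$ of types. Each list has at most $(nL+1)^d$ entries. To pass to the next list, extend each entry by each of the values $0,1,2,4,\dots,2^{L-1}$. Keep an extension if the corresponding bounds on $\sigma_1,\dots,\sigma_{i+1}$ hold at some integer point of $P$. Lemma 2.3 decides this. ∎

## 4. Moves and Parity

We now decide which cells to keep. This is the heart of the proof.

**(4.1) Definitions.** Let $K=2R+1$, and define the *height* of $\xi\in\mathbb R^d$ by $\ell(\xi)=\langle v,\xi\rangle$, where $v=(1,K,\dots,K^{d-1})$. By (2.2), distinct integer points of $P$ have distinct integer heights.

A *move* for a type $r$ is a vector $u\in\mathbb Z^d$ satisfying
$$Tu=0,\qquad\ell(u)\le-1,\qquad\langle c_i,u\rangle\le r_i\quad\text{for } i=1,\dots,n.\tag{4.1.1}$$
A type is *rigid* if it has no move. Let $X$ be the set of integer points of $P$ whose type is rigid.

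**(4.2) Lemma.**

1. *The lowest point of every non-empty fiber belongs to $X$.*
2. *Two distinct points of $X$ in the same fiber are never congruent modulo $2\mathbb Z^d$.*

*Proof.* (1) Let $m$ have type $r$, and suppose that $u$ is a move for $r$. By the upper bound in (3.1.1),
$$\sigma_i(m+u)=\sigma_i(m)-\langle c_i,u\rangle\ge\sigma_i(m)-r_i\ge0\qquad\text{for all } i.$$
So $m+u$ is a lower point of the same fiber, and $m$ is not the lowest.

(2) Let $m$ and $m'$ lie in one fiber, with $m\equiv m'\pmod{2\mathbb Z^d}$ and $\ell(m')<\ell(m)$. Let $r$ be the type of $m$. The vector
$$u=\frac{m'-m}2$$
is integral and satisfies $Tu=0$ and $\ell(u)<0$, so $\ell(u)\le-1$. Since $\sigma_i(m')\ge0$, the lower bound in (3.1.1) gives
$$\langle c_i,u\rangle=\frac{\sigma_i(m)-\sigma_i(m')}2\le\frac{\sigma_i(m)}2\le r_i\qquad\text{for all } i.$$
Thus $u$ is a move for $r$, and $m\notin X$. ∎

*Remark.* In (2), the point $m'$ may lie in a cell far from that of $m$. This is why (4.1.1) bounds $\langle c_i,u\rangle$ from one side only: a move may increase a slack by any amount.

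For an illustration, take $T(\mu_1,\mu_2)=3\mu_1+5\mu_2$ on a triangle $\mu_1,\mu_2\ge0$, $3\mu_1+5\mu_2\le\beta$. A move must be a positive multiple of $(5,-3)$, and one exists exactly when $\rho(\mu_2)\ge3$. So $X$ is given by the rule $\mu_2\le3$ of Example 1.2.

## 5. Proofs

*Proof of Theorem 1.7.* List the types by Lemma 3.2. For a type $r$, the real solutions of (4.1.1) form a rational polytope. Indeed, this set is bounded, because its translate by any point of $B(r)$ lies in $P$. Hence Lemma 2.3 decides whether $r$ is rigid.

Let $B_1,\dots,B_N$ be the cells of the rigid types. Their integer points form the set $X$ of Definitions 4.1. By Lemma 4.2, the set $X$ meets every non-empty fiber, and it does so in at most $|\mathbb Z^d/2\mathbb Z^d|=2^d$ points. ∎

*Proof of Theorem 1.6.* Construct $B_1,\dots,B_N$ as above. For $y\in S$, let $\nu(y)$ be the number of points of $X$ in the fiber over $y$. Since $1\le\nu(y)\le2^d$, the binomial theorem gives
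$$\sum_{j=1}^{2^d}(-1)^{j-1}\binom{\nu(y)}j=1.\tag{5.1}$$

For $1\le j\le2^d$ and a sequence $J=(i_1,\dots,i_j)\in\{1,\dots,N\}^j$, let $Q_J\subset\mathbb R^{jd}$ be the rational polytope of all tuples $(\xi_1,\dots,\xi_j)\in B_{i_1}\times\dots\times B_{i_j}$ such that
$$T\xi_1=\dots=T\xi_j\qquad\text{and}\qquad\ell(\xi_t)+1\le\ell(\xi_{t+1})\quad\text{for } 1\le t<j.$$
An integer point of $Q_J$ lists, in order of increasing height, $j$ points of $X$ from one fiber. Conversely, every $j$-element subset of $X$ lying in one fiber arises from exactly one $J$ and one integer point of $Q_J$. This holds because heights are distinct and the cells are disjoint. Therefore
$$\sum_{J\in\{1,\dots,N\}^j}\ \ \sum_{(m_1,\dots,m_j)\in Q_J\cap\mathbb Z^{jd}}\mathbf x^{Tm_1}=\sum_{y\in S}\binom{\nu(y)}j\mathbf x^y,$$
and (5.1) yields
$$f(S;\mathbf x)=\sum_{j=1}^{2^d}(-1)^{j-1}\sum_{J\in\{1,\dots,N\}^j}\ \ \sum_{(m_1,\dots,m_j)\in Q_J\cap\mathbb Z^{jd}}\mathbf x^{Tm_1}.\tag{5.2}$$

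There are at most $2^dN^{2^d}$ polytopes $Q_J$, which is polynomially many for fixed $d$. Each has a description of polynomial length and lies in a space of dimension $jd\le s$. So Lemma 2.3 computes every innermost sum in (5.2) in polynomial time as a sum of $s$-fractions. ∎

*Proof of Theorem 1.4.* Let $t=\max_ia_i$. The $a_i$ generate the group $\mathbb Z/a_1\mathbb Z$, so every residue class is a sum of some of them, with repetitions allowed. A shortest such sum has distinct partial sums modulo $a_1$. It therefore has fewer than $a_1$ terms, and its value is less than $t^2$. Adding multiples of $a_1$, we see that $S$ contains all integers $y\ge t^2$.

Let $T=(a_1,\dots,a_d)$ and $P=\{\xi\in\mathbb R^d:\ \xi\ge0,\ T\xi\le t^2-1\}$. Then
$$f(S;x)=f\bigl(T(P\cap\mathbb Z^d);x\bigr)+\frac{x^{t^2}}{1-x}.$$
Apply Theorem 1.6 to the first term, and pad the denominator of the second as in the proof of Lemma 2.3. ∎

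## 6. Further Examples: Counting and Lowest Points

Two related problems are solved by the same polytopes $Q_J$.

**(6.1) Counting.** Setting $\mathbf x=(1,\dots,1)$ in (5.2) gives
$$\bigl|T(P\cap\mathbb Z^d)\bigr|=\sum_{j=1}^{2^d}(-1)^{j-1}\sum_{J\in\{1,\dots,N\}^j}\bigl|Q_J\cap\mathbb Z^{jd}\bigr|.$$
The construction of the $Q_J$ used only tests for the existence of an integer point in a polytope. Hence any polynomial time algorithm that counts integer points of polytopes in fixed dimension, used as a black box, also counts their projections. In the Frobenius problem, with $P$, $T$ and $t$ as in the last proof, the number of positive integers missing from $S$ is $t^2-|T(P\cap\mathbb Z^d)|$.

**(6.2) Lowest points.** Let $Z\subset P\cap\mathbb Z^d$ consist of the lowest points of the non-empty fibers, so that $T$ maps $Z$ bijectively onto $S$. Replace $\mathbf x^{Tm_1}$ by $\mathbf z^{m_j}$ on the right side of (5.2). Suppose that $m\in X$ has exactly $\lambda$ points of $X$ below it in its fiber. Then $\lambda<2^d$, and $\mathbf z^m$ receives the coefficient
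$$\sum_{j=1}^{2^d}(-1)^{j-1}\binom\lambda{j-1}=\begin{cases}1&\text{if }\lambda=0,\\0&\text{if }\lambda>0.\end{cases}$$
By Lemma 4.2(1), the points of $X$ with $\lambda=0$ are exactly the points of $Z$. Thus, for fixed $d$, Lemma 2.3 also computes $f(Z;\mathbf z)$ in polynomial time as a sum of $d2^d$-fractions.

## References

[AH26] C. Ari and R. Hildebrand, *Bounded integer quadratic programming via symmetric displacement covers*, preprint, arXiv:2609.17889 (2026).

[B94] A. Barvinok, *A polynomial time algorithm for counting integral points in polyhedra when the dimension is fixed*, Math. Oper. Res. **19** (1994), 769–779.

[Be77] D. E. Bell, *A theorem concerning the integer lattice*, Stud. Appl. Math. **56** (1977), 187–188.

[BP99] A. Barvinok and J. E. Pommersheim, *An algorithmic theory of lattice points in polyhedra*, New Perspectives in Algebraic Combinatorics, Math. Sci. Res. Inst. Publ. **38**, Cambridge Univ. Press, 1999, 91–147.

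[BW03] A. Barvinok and K. Woods, *Short rational generating functions for lattice point problems*, J. Amer. Math. Soc. **16** (2003), 957–979; arXiv:math/0211146.

[CH+92] W. Cook, M. Hartmann, R. Kannan and C. McDiarmid, *On integer points in polyhedra*, Combinatorica **12** (1992), 27–37.

[D73] J.-P. Doignon, *Convexity in cristallographical lattices*, J. Geom. **3** (1973), 71–85.

[ES08] F. Eisenbrand and G. Shmonin, *Parametric integer programming in fixed dimension*, Math. Oper. Res. **33** (2008), 839–850.

[H26] R. Hildebrand, *A short proof of a range-relative FPTAS for polynomial integer optimization over bounded polyhedra*, preprint, arXiv:2610.29573 (2026).

[HL83] A. C. Hayes and D. G. Larman, *The vertices of the knapsack polytope*, Discrete Appl. Math. **6** (1983), 135–138.

[K92] R. Kannan, *Lattice translates of a polytope and the Frobenius problem*, Combinatorica **12** (1992), 161–177.

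[KVW08] M. Köppe, S. Verdoolaege and K. Woods, *An implementation of the Barvinok–Woods integer projection algorithm*, The 2008 International Conference on Information Theory and Statistical Learning, CSREA Press, 2008.

[M02] J. Matoušek, *Lectures on Discrete Geometry*, Graduate Texts in Mathematics **212**, Springer, New York, 2002.

[NP18] D. Nguyen and I. Pak, *Enumerating projections of integer points in unbounded polyhedra*, SIAM J. Discrete Math. **32** (2018), 986–1002.

[S77] H. E. Scarf, *An observation on the structure of production sets with indivisibilities*, Proc. Nat. Acad. Sci. U.S.A. **74** (1977), 3637–3641.
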